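\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{{\rm Re}\,}
\def\diag{{\rm diag}}
\begin{document}
\title{Boussinesq Waves as Convergent Multiple--Time Series \\
of the Korteweg--de Vries Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Korteweg--de Vries waves are the leading term of a convergent long--wave series solving the Boussinesq equation. A rapidly decreasing wave has this property if and only if its reflection coefficient has compact support. The multiple--time series then converges uniformly in space and in all the slow times. A periodic wave has the property if and only if it is finite--gap. For all other waves of these two classes the series diverges, however the higher--order terms are chosen.
\end{abstract}
\maketitle

\section{Introduction}

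The Boussinesq equation
\be
u_{tt}-u_{xx}+u_{xxxx}-3(u^2)_{xx}=0
\label{bq}
\ee
is integrable \cite{zakh}, and its long waves running in one direction obey, to a first approximation, the Korteweg--de Vries (KdV) equation
\be
u_{0\tau}-6u_0u_{0\xi}+u_{0\xi\xi\xi}=0 \, .
\label{kdv}
\ee
The reductive perturbation method continues this approximation into a power series in the long--wave parameter $\epsilon$. Kraenkel, Manna, Montero and Pereira \cite{kmmp} found a case in which the series gives an exact solution. If $u_0$ is the solitary wave of the KdV hierarchy, with one slow time for each flow, all corrections can be set to zero, and the slow times add up to
\be
u=-2k^2\,{\rm sech}^2\left[k\left(x-\sqrt{1-4k^2}\;t\right)\right] .
\label{sol}
\ee
This mechanism is special to travelling waves, because the source term for the first correction is proportional to $u_0^2\,(u_{0\xi\xi}/u_0-3u_0)_\xi$. For other waves there are corrections, and one must ask whether they can be summed.

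The higher orders have been studied in two ways. The formal theory removes secular terms by velocity renormalization \cite{kota}, by the KdV hierarchy and its linearization \cite{kmp,leblond}, or by normal forms \cite{normal}. The rigorous theory estimates the error of an approximation of finite order. This was done for a regularized Boussinesq equation in Ref.~\cite{sww}. For eq.~(\ref{bq}), the KdV limit is now known for rough data \cite{hy}, down to $H^{-1/2}$ \cite{hg}, and on logarithmically long intervals of the slow time \cite{hj}. The KdV hierarchy has also been justified as a long--wave limit of the nonlinear Schr\"odinger hierarchy \cite{wegner}. To our knowledge, none of these works decides when the whole series converges.

We answer this question for all rapidly decreasing waves and all smooth periodic waves. In the first class, a convergent series exists exactly when the Schr\"odinger operator with potential $u_0$ does not reflect at high energies. The result of Ref.~\cite{kmmp} thus extends from one soliton to any number of solitons accompanied by band--limited radiation of any size, and no further. In the second class, a convergent series exists exactly when $u_0$ is finite--gap. The cause of divergence is that analytic continuation in $\epsilon$ turns a short wave running to the right into one running to the left, whereas a solution analytic at $\epsilon=0$ contains no waves of the latter kind.

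Several of our tools are borrowed. The third--order spectral problem is that of Refs.~\cite{zakh,dtt}, and multiscale limits of Lax pairs go back to Zakharov and Kuznetsov \cite{zk}. The summation uses the construction of Segal and Wilson \cite{sw}, which is known to cover potentials that are reflectionless at high energies \cite{kotani}. We combine it with a change of spectral parameter, a finite form of the Virasoro action studied by Grinevich and Orlov \cite{go}. A related formal passage from KdV to Boussinesq tau functions is due to Givental \cite{giv}.

Section II defines the series and states the results, and Section III writes the spectral problem in the slow variables. The obstruction to convergence is derived in Section IV. In Section V we sum the series when the obstruction is absent, and in Section VI we express the sum in the laboratory coordinates. Periodic waves are treated in Section VII. Section VIII gives examples and discusses the scope of the results.

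\section{The Multiple--Time Series}

We use the slow variables and the expansion of Ref.~\cite{kmmp},
\be
\xi=\epsilon(x-t)\, ,\quad
\tau_{2n+1}=-\binom{1/2}{n}\epsilon^{2n+1}t\, ,\quad
u=\epsilon^2U\, ,\quad U=u_0+\epsilon^2u_2+\cdots .
\label{slow}
\ee
A set of values of the slow variables will be identified with the odd function
\be
\theta(z)=z\xi+\sum_{n\geq1}(-4)^nz^{2n+1}\tau_{2n+1} \, .
\label{theta}
\ee
The flows of the hierarchy are normalized so that $-2\kappa^2{\rm sech}^2\theta(\kappa)$ is a solution. Writing $\tau=\tau_3$, we have from eq.~(\ref{slow}) that $\tau_{2n+1}=2\binom{1/2}{n}\epsilon^{2n-2}\tau$, and therefore
\be
\theta=z\xi+\Theta\tau=\epsilon z(x-\omega t)\, ,\quad
\omega=\sqrt{1-4\epsilon^2z^2}\, ,\quad
\Theta=\frac{2z(\omega-1)}{\epsilon^2}\, .
\label{phys}
\ee
In the variables $(\xi,\tau)$, and with $h=\epsilon/\sqrt{12}$, the usual first--order form of eq.~(\ref{bq}) is
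\be
U_\tau=w_\xi\, ,\qquad
3h^2w_\tau+\left(w+U_{\xi\xi}-3U^2\right)_\xi=0\, .
\label{sys}
\ee
At $h=0$ this is eq.~(\ref{kdv}).

Let $q(\xi)$ be a real profile, either in the Schwartz class or smooth with period $P$. Let $X$ be the Sobolev space $W^{4,1}$ on the line or on the circle of length $P$, respectively. We call $q$ {\it summable with radius} $\rho>0$ if, for some $T>0$, eq.~(\ref{sys}) has a solution
\be
(U,w)=\sum_{n\geq0}\epsilon^n\,(U_n,w_n)(\xi,\tau)\, ,\qquad U_0(\xi,0)=q(\xi)\, ,
\label{ser}
\ee
whose two components converge in $C^1([0,T];X)$ for $|\epsilon|<\rho$. The solitary wave is summable by eq.~(\ref{phys}). The definition asks for little: $T$ may be small, the initial values of the corrections are free, and odd powers, complex coefficients and secular terms are all allowed.

For a Schwartz profile, let $r(k)$ be the reflection coefficient of $-\partial^2+q$ at energy $k^2$, where $\partial=\partial_\xi$. Put
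\be
K=\sup\{|k|:r(k)\neq0\}\, ,
\ee
with $K=0$ if $r\equiv0$. We shall prove the following statements.

\medskip\noindent
{\bf Theorem 1.} {\it A real Schwartz profile $q$ is summable if and only if $K<\infty$. More precisely:

(a) If $q$ is summable with radius $\rho$, then $2K\rho\leq1$.

(b) If $K<\infty$, let $u_0$ be the solution of the KdV hierarchy with initial value $q$. There are constants $C,\epsilon_0>0$ and real corrections $u_{2n}$ such that
\be
|u_{2n}(\xi,\tau_3,\tau_5,\dots)|\leq C\epsilon_0^{-2n}\, ,\qquad n\geq0\, .
\label{bound}
\ee
This holds for all real values of any finite number of slow variables, and also for the values (\ref{slow}) with $0<\epsilon<\epsilon_0$ and any real $x,t$. For these $\epsilon$, the sum $\sum\epsilon^{2n+2}u_{2n}$ is a smooth solution of eq.~(\ref{bq}) on the whole plane, of Schwartz class in $x$.}

\medskip\noindent
{\bf Theorem 2.} {\it A real smooth periodic profile $q$ is summable if and only if the spectrum of $-\partial^2+q$ has finitely many gaps.}
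\medskip

Below, $C$ and $c$ denote positive constants which may change from line to line.

\section{The Spectral Problem in the Slow Variables}

Consider the operators
\be
B=\partial^2-U\, ,\quad
A=-4\partial^3+6U\partial+3U_\xi+3hw\, ,\quad
L=B-hA\, .
\ee
One computes $[A,L]=[A,B]=U_{\xi\xi\xi}-6UU_\xi-6hw_\xi\partial-3hw_{\xi\xi}$. Hence, whenever $U_\tau=w_\xi$,
\be
L_\tau-[A,L]=-3h^2w_\tau-\left(w+U_{\xi\xi}-3U^2\right)_\xi\, .
\label{lax}
\ee

We note in passing that formal series (\ref{ser}) exist for every $q$, so that only convergence is at issue. Take ${\cal L}=\partial-\frac12U\partial^{-1}+a_2\partial^{-2}+\cdots$ and require ${\cal L}^2+4h{\cal L}^3$ to be a differential operator. This fixes each $a_j$ as a formal series in $h$ of differential polynomials in $U$. With $w=8\,{\rm res}\,{\cal L}^3$, that operator is $L$, and $A=-4({\cal L}^3)_+$. The flow ${\cal L}_\tau=[A,{\cal L}]$ preserves the requirement and reads $U_\tau=w_\xi$. This is a formal perturbation of KdV, which is solved order by order through linearized KdV equations.

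Now let $h\neq0$, and put $\ell(p)=4hp^3+p^2$ and $v=U+3hU_\xi+3h^2w$. By eq.~(\ref{lax}), a solution of eq.~(\ref{sys}) makes the following two equations compatible:
\be
(\ell(\partial)-\lambda)\Psi=v\Psi+6hU\Psi_\xi\, ,\qquad
h\Psi_\tau=(B-\lambda)\Psi\, .
\label{pair}
\ee
We parametrize the roots of $\ell(p)=\lambda$ by
\be
p_{1,2}=\sigma\pm z\, ,\quad p_3=\sigma-\mu\, ,\qquad
\mu^2=\frac{1}{16h^2}-3z^2\, ,\quad
\sigma=\frac{4h\mu-1}{12h}\, .
\label{roots}
\ee
Indeed, these numbers have sum $-1/(4h)$, and the sum of their pairwise products is zero. Moreover,
\be
\ell'(p_{1,2})=\pm8hz(\mu\pm z)\, ,\quad
\ell'(p_3)=4h(\mu^2-z^2)\, ,\quad
\Theta\equiv2(p_2^3-p_1^3)=\frac{z(4h\mu-1)}{6h^2}\, .
\label{der}
\ee
The branch $4h\mu=\omega$ describes waves running to the right, and on it $\Theta$ agrees with eq.~(\ref{phys}). The branch $4h\mu=-\omega$ describes waves running to the left.

When the roots are distinct, define
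\be
y_i=\frac{4h}{\ell'(p_i)}\prod_{j\neq i}(\partial-p_j)\Psi\, ,
\ee
so that $\partial^n\Psi=\sum_ip_i^ny_i$ for $n=0,1,2$. The pair (\ref{pair}) becomes
\be
y_\xi=\left(\diag(p_i)+V\right)y\, ,\qquad
y_\tau=\left(\Lambda+E\right)y\, ,\qquad \Lambda=\diag(-4p_i^3)\, ,
\label{first}
\ee
where
\be
V_{ij}=\frac{v+6hUp_j}{\ell'(p_i)}\, ,
\label{V}
\ee
\be
(Ey)_i=\frac{1}{h\,\ell'(p_i)}\Big[(\partial+p_i)(v\Psi+6hU\Psi_\xi)
-4h\prod_{j\neq i}(\partial-p_j)(U\Psi)\Big]\, .
\label{E}
\ee
The matrix $E$ is linear in $U,U_\xi,U_{\xi\xi},w,w_\xi$.

\section{The Obstruction to Convergence}

We need a vanishing principle of Phragm\'en--Lindel\"of type. Let $\Sigma$ be a sector $0<|h|<h_0$, $|\arg(-h)|<3\pi/8$, and let $\Gamma$ be its ray $\arg(-h)=\pi/4$.

{\it A bounded holomorphic function $F$ on $\Sigma$ which is $O(e^{-c/|h|^2})$ on $\Gamma$ vanishes identically.}

To see this, put $\zeta=(-h)^{-4/3}$. Then $F$ is bounded on a half--plane $\re\zeta\geq a$, and is $O(e^{-c|\zeta|^{3/2}})$ on a ray which cuts it into two angles smaller than $\pi$. For every $n$, the function $Fe^{n(\zeta-a)}$ is of exponential type and is bounded on the sides of both angles. It is therefore bounded on the half--plane, and hence bounded there by the supremum of $|F|$ on $\re\zeta=a$. Letting $n\to\infty$ gives $F=0$.

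Suppose now that a Schwartz profile $q$ is summable with radius $\rho$. Fix a real $k$ with $2|k|\rho>1$, and take $z=ik$. Put $h_k=1/(\sqrt{48}\,|k|)$, and choose $h_1$ with $h_k<h_1<\rho/\sqrt{12}$. The slit disc
\be
{\cal D}=\{|h|<h_1\}\setminus i[-h_k,h_k]
\ee
is connected. On it $\mu^2=3k^2+1/(16h^2)$ avoids $(-\infty,0]$, so we may take $\mu$ holomorphic with $\re\mu>0$. The roots (\ref{roots}) are then distinct. The essential point is that
\be
4h\mu\to+1\quad(h\to0^+)\, ,\qquad 4h\mu\to-1\quad(h\to0\ \mbox{in}\ \Sigma)\, .
\label{ends}
\ee
Thus ${\cal D}$ joins the two directions of propagation.

Define a solution $y=e^{p_1\xi}Y$ of the first equation in (\ref{first}) by
\be
Y(\xi)=(1,0,0)^{\rm T}+\int_{-\infty}^{\xi}
\diag\left(1,e^{-2ik(\xi-\eta)},e^{-(\mu+ik)(\xi-\eta)}\right)V(\eta)Y(\eta)\,d\eta\, .
\label{volt}
\ee
The diagonal factor has norm one. The Neumann series therefore converges, $|Y|\leq\exp\|V\|_{L^1}$, and
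\be
b(h,\tau)=\lim_{\xi\to+\infty}e^{2ik\xi}Y_2=\int_{-\infty}^{\infty}e^{2ik\eta}(VY)_2\,d\eta
\ee
is holomorphic on ${\cal D}$.

By compatibility, $\tilde Y=Y_\tau-(\Lambda+4p_1^3+E)Y$ satisfies the same differential equation in $\xi$ as $Y$. It tends to zero at $-\infty$, and Gronwall's inequality gives $|\tilde Y(\xi)|\leq|\tilde Y(\eta)|\exp\|V\|_{L^1}$ for $\eta<\xi$. Hence $\tilde Y=0$. Taking the second component as $\xi\to+\infty$, where $E\to0$, we obtain
\be
b(h,\tau)=e^{-2\Theta\tau}\,b(h,0)\, .
\label{bt}
\ee

Let $h\to0$ in $\Sigma$. By eqs.~(\ref{roots}), (\ref{der}) and (\ref{ends}), the quantities $hp_j$ and $1/\ell'(p_i)$ stay bounded. So does $\|V\|_{L^1}$, and so does $b$, uniformly for $0\leq\tau\leq T$. On the ray $\Gamma$, however, $|\re\Theta|\sim|k|/(3|h|^2)$. Equation (\ref{bt}) then gives
\be
|b(h,T/2)|\leq e^{-T|\re\Theta|}\max\{|b(h,0)|,|b(h,T)|\}\leq Ce^{-c/|h|^2} .
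\ee
By the vanishing principle, $b(h,T/2)=0$ on $\Sigma$. Since ${\cal D}$ is connected, $b$ vanishes on all of ${\cal D}$, for every $\tau$.

Finally, put $\tau=0$ and let $h\to0^+$. Then $V$ converges in $L^1$, its third row tends to zero, and $V_{1j}$ and $-V_{2j}$ tend to $q/(2z)$ for $j=1,2$. It follows from eq.~(\ref{volt}) that $Y_3\to0$, and that $(Y_1,Y_2)$ converges uniformly to the solution of
\be
Y_{1\xi}=\frac{q}{2z}(Y_1+Y_2)\, ,\qquad
Y_{2\xi}=-2zY_2-\frac{q}{2z}(Y_1+Y_2)
\label{schr}
\ee
which equals $(1,0)$ at $-\infty$. The function $\psi=e^{z\xi}(Y_1+Y_2)$ is then the Jost solution of $-\psi_{\xi\xi}+q\psi=k^2\psi$. At $+\infty$ it behaves as $ae^{ik\xi}+b_0e^{-ik\xi}$, with $b_0=\lim_{h\to0^+}b(h,0)=0$. Since $|r(k)|=|b_0/a|$, we have $r(k)=0$ whenever $2|k|\rho>1$. This proves Theorem 1(a).

\section{Summation of the Higher--Order Terms}

We now assume $K<\infty$. We use the following standard facts \cite{nmpz,march}. For each real odd polynomial $\theta$, the solution $u_0$ of the hierarchy exists and is a Schwartz function of $\xi$. The flows preserve $\int u_0$, $\int u_0^2$, $|r|$, the negative eigenvalues $-\kappa_1^2,\dots,-\kappa_N^2$, and the inverse transmission coefficient $a(z)$. For $\re z\geq0$, let $m$ solve
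\be
m_{\xi\xi}+2zm_\xi=u_0m\, ,\qquad m\to1\quad(\xi\to-\infty)\, .
\label{m}
\ee
Then the derivative of $\psi=e^\theta m$ with respect to any slow time is a combination of $\psi$ and $\psi_\xi$ whose coefficients are polynomials in $z^2$.

\subsection{The Jost function at large spectral parameter}

We first show that there are $R_0$ and $C$, {\it independent of all the slow variables}, such that $m$ extends holomorphically to $|z|\geq R_0$ and
\be
|m-1|+|m_\xi|\leq C/|z|\, .
\label{mb}
\ee

For $\re z\leq0$, let $\tilde m$ solve the differential equation in (\ref{m}) and tend to $1$ at $+\infty$. If $z=ik$ with $|k|>K$, the absence of reflection gives $m=a(z)\tilde m$ and $a(z)a(-z)=1$. Hence $\tilde m/a(-z)$ continues $m$ across the imaginary axis. The continuation is holomorphic for $|z|>\max\{K,\kappa_j\}$ and equals $1$ at infinity. We take $R_0=2+\max\{K,\kappa_j\}$.

Next, $I(\xi)=\int_{-\infty}^\xi u_0$ is uniformly bounded. Put $d=3+\sqrt2\,\|q\|_{L^2}$. If $\int_Ju_0=-d$ on a bounded interval $J$, then $J$ has length greater than $2$, and $\phi=\min\{1,{\rm dist}(\xi,\mathbb R\setminus J)\}$ satisfies
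\be
\int(\phi_\xi^2+u_0\phi^2)\leq2-d+\sqrt2\,\|q\|_{L^2}<0\, .
\ee
As there are only $N$ negative eigenvalues, there cannot be $N+1$ non--overlapping intervals of this kind. The integral of $u_0$ over any interval is therefore at least $-(N+1)d$. Applying this on both sides of $\xi$ gives $|I|\leq(N+1)d+|\int q|$.

Let $|z|\geq1$ and $s=\re z>0$. Consider eq.~(\ref{schr}) with $u_0$ in place of $q$, so that $m=Y_1+Y_2$ and $m_\xi=-2zY_2$. The functions $\alpha_1=e^{-I/2z}Y_1$ and $\alpha_2=e^{I/2z}Y_2$ satisfy
\be
\alpha_{1\xi}=\frac{u_0}{2z}e^{-I/z}\alpha_2\, ,\qquad
\alpha_{2\xi}=-2z\alpha_2-\frac{u_0}{2z}e^{I/z}\alpha_1\, .
\ee
Put $\alpha(\xi)=\sup_{\eta\leq\xi}|\alpha_1(\eta)|$ and $\chi(\xi)=\int_{-\infty}^\xi e^{-2s(\xi-\eta)}|u_0(\eta)|\,d\eta$. Then
\be
|\alpha_2|\leq C\chi\alpha\, ,\qquad
\alpha(\xi)\leq1+C\int_{-\infty}^\xi|u_0|\chi\alpha\, .
\ee
Young's inequality gives $\chi\leq C/\sqrt s$ and $\int|u_0|\chi\leq C/s$. By Gronwall's inequality,
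\be
|m|+|m_\xi/z|\leq Ce^{C/|\re z|}\, .
\label{rough}
\ee
The same argument applies to $\tilde m$. Since $a$ does not depend on the times, eq.~(\ref{rough}) holds on both sides of the imaginary axis for $|z|\geq R_0-1$.

We now use Levinson's theorem \cite{lev}. It states that a family of holomorphic functions on a rectangle centred on the imaginary axis is locally uniformly bounded if its members satisfy $|F(z)|\leq\Phi(|\re z|)$, with $\Phi$ decreasing and $\int_0\log^+\log^+\Phi<\infty$. Applied near $\pm iR_0$, it shows that $m$ and $m_\xi$ are uniformly bounded on $|z|=R_0$. Both $m-1$ and $m_\xi$ vanish at infinity, so the Schwarz lemma gives eq.~(\ref{mb}).

Two further properties will be needed. First, with the times fixed, the formula $m_\xi=\int_{-\infty}^\xi e^{-2z(\xi-\eta)}u_0m\,d\eta$ and its analogue for $\tilde m$ give $|\xi|^n|m_\xi|\leq C_n|\re z|^{-n-1}$ near $|z|=R_0$. Levinson's theorem removes the singular factor. Consequently there are functions $m_\pm(z)$ such that, for every $n$ and uniformly in $|z|\geq R_0$,
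\be
|m-m_\pm|+|m_\xi|=O(|\xi|^{-n})\qquad(\xi\to\pm\infty)\, .
\label{decay}
\ee
Second, evaluating the Wronskian at $\xi=-\infty$ for imaginary $z$, and continuing analytically, we have
\be
\psi(z)\psi_\xi(-z)-\psi(-z)\psi_\xi(z)=-2z\, .
\label{wr}
\ee

\subsection{A change of the spectral parameter}

Let $H$ be $L^2$ of a circle $|z|=R>R_0$, and let $H_+$ be the Hardy space of the disc. For a real odd polynomial $\theta$, define ${\cal T}_\theta:H_+\to H$ by
\be
{\cal T}_\theta\,g=m\,g+m_\xi\,\frac{g(z)-g(-z)}{2z}\, .
\ee
By eq.~(\ref{mb}) we can fix $R$ so that $\|{\cal T}_\theta g-g\|\leq\frac14\|g\|$ for all $\theta$. The closed subspace
\be
W=e^\theta{\cal T}_\theta H_+=\{g_1\psi+g_2\psi_\xi:\ g_1,g_2\in H_+\ \mbox{even}\}
\label{W}
\ee
is invariant under multiplication by even bounded holomorphic functions on the disc. It does not depend on $\theta$. Indeed, $(\psi,\psi_\xi)$ obeys in each slow variable a linear system polynomial in $z^2$, so its values at two points differ by an invertible matrix which is entire in $z^2$. Moreover,
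\be
\oint g(z)\,\tilde g(-z)\,dz=0\qquad(g,\tilde g\in W)\, .
\label{bil}
\ee
This is because the even part of the integrand contributes nothing, while by eq.~(\ref{wr}) its odd part is $-z(g_1\tilde g_2-g_2\tilde g_1)$, which is holomorphic in the disc.

Let ${\cal B}$ be the Banach space of odd bounded holomorphic functions on $|z|<2R$. For $h$ small and $f\in{\cal B}$ close to $z$, we introduce the new spectral parameter
\be
p(z)=f(z)+\frac{\omega(f(z))-1}{12h}=f-2hf^2+\cdots .
\label{p}
\ee
Only $f=z$ is needed before Section VII. The numbers $p(z)$ and $p(-z)$ are the roots $p_1$ and $p_2$ of eq.~(\ref{roots}), with $f$ in place of $z$. Therefore
\be
p-f\, ,\qquad \lambda=\ell(p)\, ,\qquad 4p^3+\Theta(f)\qquad\mbox{are even in } z\, .
\label{even}
\ee
The quotient $Q(\zeta,z)=(p(\zeta)-p(z))/(\zeta-z)$ is uniformly close to $1$ for $|\zeta|\leq3R/2$ and $|z|<2R$. In particular, $p$ maps the circle onto an analytic Jordan curve. Its Cauchy projector is
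\be
{\cal C}g(z)=\frac{1}{2\pi i}\oint\frac{g(\zeta)\,dp(\zeta)}{p(\zeta)-p(z)}
=\frac{1}{2\pi i}\oint\left[\frac{1}{\zeta-z}+\partial_\zeta\log Q\right]g(\zeta)\,d\zeta\, .
\label{C}
\ee
It projects $H$ onto $H_+$, along the boundary values of functions of $p$ which are holomorphic outside the curve and vanish at infinity. The second expression shows that ${\cal C}$ is holomorphic in $(h,f)$ in the operator norm, and is the orthogonal projector at $(h,f)=(0,z)$.

Let $\theta=\theta_0+\vartheta$, where $\theta_0$ is a real odd polynomial and $\vartheta\in{\cal B}$ has norm less than $\delta$. The operator ${\cal S}=(p')^{-1/2}e^{-\vartheta}\,{\cal T}_{\theta_0}$ maps $H_+$ onto
\be
W_\theta=(p')^{-1/2}e^{-\theta}\,W\, .
\ee
If $\delta$, $|h|$ and $\|f-z\|$ are below a threshold independent of $\theta_0$, then $\|{\cal CS}-1\|\leq\frac12$. Hence ${\cal C}:W_\theta\to H_+$ is bijective, and
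\be
M={\cal S}({\cal CS})^{-1}1=1+\frac{M_1}{p}+\frac{M_2}{p^2}+\cdots ,\qquad
M_j=\frac{1}{2\pi i}\oint p^{j-1}M\,dp\, ,
\label{M}
\ee
is the unique element of $W_\theta$ with ${\cal C}M=1$. The expansion is taken at $p=\infty$. By uniqueness, $M$ does not depend on the splitting of $\theta$. Thus $M_1$ is holomorphic in $(\theta,h,f)$ and {\it bounded on the whole $\delta$--neighbourhood of the real odd polynomials}.

\subsection{The equation satisfied by the sum}

Let $\theta=\theta_*+f\xi+\Theta(f)\tau$ vary in this neighbourhood, with $\theta_*$ fixed, and define
\be
U=2M_{1\xi}\, ,\qquad w=2M_{1\tau}\, .
\label{Uw}
\ee
Clearly $U_\tau=w_\xi$. The space $e^\theta W_\theta$ is fixed. By eq.~(\ref{even}), the operators $\nabla=\partial+p$ and $\nabla_\tau=\partial_\tau-4p^3$, and multiplication by $\lambda$, therefore preserve smooth functions with values in $W_\theta$. In particular,
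\be
(h\nabla_\tau+\lambda-\nabla^2+U)M=hM_\tau-M_{\xi\xi}-2pM_\xi+UM
\label{e1}
\ee
belongs to $W_\theta$. Its image under ${\cal C}$ is its polynomial part in $p$, namely $U-2M_{1\xi}=0$. So the expression (\ref{e1}) vanishes, and its coefficient of $1/p$ gives
\be
hM_{1\tau}=M_{1\xi\xi}+2M_{2\xi}-UM_1\, .
\label{e2}
\ee
Likewise, $(\nabla_\tau+4\nabla^3-6U\nabla-3U_\xi-3hw)M$ belongs to $W_\theta$, and its polynomial part is
\be
(12M_{1\xi}-6U)\,p+12M_{1\xi\xi}+12M_{2\xi}-6UM_1-3U_\xi-3hw\, .
\ee
This is zero by eqs.~(\ref{Uw}) and (\ref{e2}), so that expression vanishes as well.

The function $\Psi=e^{p\xi-4p^3\tau}M$ thus satisfies $h\Psi_\tau=(B-\lambda)\Psi$ and $\Psi_\tau=A\Psi$. It follows that $L\Psi=\lambda\Psi$ and $(L_\tau-[A,L])\Psi=0$. Since $\Psi$ is never the zero element of $H$, eq.~(\ref{lax}) shows that $(U,w)$ solves eq.~(\ref{sys}).

Finally, we show that $M_1$ is even in $h$ for fixed $\theta$ and $f$. We have $p(-z;-h)=-p(z;h)$. Hence $M^*(z)=M(-z;-h)$ is holomorphic outside the same curve as $M$, with expansion $1-M_1(-h)/p+\cdots$. The two factors $(p')^{-1/2}$ cancel the Jacobian in $dp$, and eq.~(\ref{bil}) yields
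\be
0=\frac{1}{2\pi i}\oint MM^*\,dp=M_1(h)-M_1(-h)\, .
\ee

\section{The Sum in the Laboratory Coordinates}

Take $f=z$. The function $U(\theta,\epsilon)$ is even and holomorphic in $\epsilon$ on a disc $|\epsilon|\leq\epsilon_0$, where we may assume $\epsilon_0<1/(8R)$. Write
\be
U=\sum_{n\geq0}\epsilon^{2n}u_{2n}(\theta)\, .
\ee
At $\epsilon=0$ we have $M=m$, so by eq.~(\ref{m}) the first term is the given solution $u_0$ of the hierarchy. Since $\theta_*$ was arbitrary, eq.~(\ref{sys}) holds at every $\theta$, with
\be
\partial_\tau=\partial_{\tau_3}-\frac{\epsilon^2}{4}\partial_{\tau_5}+\frac{\epsilon^4}{8}\partial_{\tau_7}-\cdots .
\ee
The $u_{2n}$ therefore satisfy the equations of the multiple--time scheme at all orders. They are real for real $\theta$, because $W$ is invariant under $g(z)\mapsto\overline{g(\bar z)}$ and $M$ is unique.

Cauchy's inequalities in $\theta$ and $\epsilon$, applied to the bounded function $M_1$, give eq.~(\ref{bound}) on the closure in ${\cal B}$ of the real odd polynomials. For real $x,t$ and $0<\epsilon<\epsilon_0$, the phase (\ref{phys}) is holomorphic on $|z|<4R$ with real coefficients, so it belongs to this closure. Consequently,
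\be
u(x,t)=\sum_{n\geq0}\epsilon^{2n+2}\,
u_{2n}\!\left(\epsilon z\big(x-\sqrt{1-4\epsilon^2z^2}\;t\big)\right)
\label{lab}
\ee
converges uniformly on the whole plane to a real smooth solution of eq.~(\ref{bq}).

It remains to check the decay. Take $\theta_0=\theta_*+z\xi$, with $\theta_*$ a real odd polynomial, and let $\xi\to\pm\infty$. By eq.~(\ref{decay}), ${\cal S}$ converges in norm, faster than any power of $\xi$, to multiplication by $(p')^{-1/2}e^{-\vartheta}m_\pm$. The range of this limit does not depend on $\vartheta$, because $e^{-\vartheta}H_+=H_+$. By eq.~(\ref{M}), then,
\be
M_1(\theta_*+z\xi+\vartheta)=M_1^\pm+O(|\xi|^{-n})
\ee
for every $n$, uniformly in $\vartheta$ and in complex $\epsilon$, with $M_1^\pm$ independent of $\vartheta$. Cauchy's inequalities in $\vartheta$ show that $U$, $w$ and all their derivatives decrease faster than any power. So the solution (\ref{lab}) is of Schwartz class in $x$. Taking $\theta_*=0$ and $\vartheta=\Theta\tau$, with $T\|\Theta\|<\delta/2$, we also see that $(U,w)$ is holomorphic in $\epsilon$ with values in $C^1([0,T];X)$. Thus $q$ is summable, and Theorem 1 is proved.

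For $r=0$ the sum is explicit. The elements of $W$ then have at most simple poles at the points $-\kappa_j$, with ${\rm Res}_{-\kappa_j}\,g=-c_jg(\kappa_j)$, where the $c_j>0$ are norming constants. Hence $M$ is a rational function of $p$. Solving the linear system for its residues gives
\be
U=-2\,\partial^2\log\det\left[\delta_{ij}
+\frac{c_i\sqrt{p'(\kappa_i)p'(-\kappa_i)}\;e^{2\theta(\kappa_i)}}{p(\kappa_i)-p(-\kappa_j)}\right] ,
\ee
which is a form of Hirota's $N$--soliton solution \cite{hirota}. For $N=1$ the denominator is $2\kappa$ for every $\epsilon$, which explains the truncation found in Ref.~\cite{kmmp}. Up to a constant translation, we recover eq.~(\ref{sol}) with $k=\epsilon\kappa$.

\section{Periodic Waves}

\subsection{Convergence closes the high gaps}

Suppose that $q$ has period $P$ and is summable with radius $\rho$. Fix $h_1<\rho/\sqrt{12}$. Let ${\cal D}$ now be the union of the annulus $h_1/2<|h|<h_1$ and the two sectors $0<|h|<h_1$, $|\arg(\pm h)|<3\pi/8$. This set is connected. Let $k=\pi j/P$, with $j$ a large integer, and let $z$ vary in the disc $|z-ik|\leq1/(10P)$.

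On the sectors $|\arg h^{-2}|<3\pi/4$, on the annulus $h^{-2}$ is bounded, and $-3z^2=3k^2(1+O(1/k))$. The principal root $\mu$ therefore satisfies $\re\mu\geq c(k+1/|h|)$. From eqs.~(\ref{roots}), (\ref{der}) and (\ref{V}),
\be
|hp_i|\leq C(1+k|h|)\, ,\quad
|\ell'(p_i)|\geq ck(1+k|h|)\, ,\quad |V|\leq C/k\, ,
\label{est}
\ee
with constants independent of $j,h,z,\xi,\tau$.

Let ${\cal M}$ be $e^{-\sigma P}$ times the monodromy matrix over $[0,P]$ of the first equation in (\ref{first}). By Gronwall's inequality, ${\cal M}=\diag(e^{zP},e^{-zP},0)+O(1/k)$. Its spectral projector for the eigenvalues within distance $1/2$ of $(-1)^j$ is $\Pi=\diag(1,1,0)+O(1/k)$. Put
\be
{\cal N}=\Pi{\cal M}-\tfrac12\,{\rm tr}(\Pi{\cal M})\,\Pi\, ,\qquad
\Delta=\tfrac12\,{\rm tr}\,{\cal N}^2=\sinh^2(zP)+O(1/k)\, .
\ee
These functions are bounded and holomorphic in $(h,z)$. Compatibility and periodicity give ${\cal M}_\tau=[\Lambda+E|_{\xi=0},{\cal M}]$. The same equation holds for ${\cal N}$, so $\Delta$ does not depend on $\tau$.

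By Rouch\'e's theorem, $\Delta$ has exactly two zeros $z_1,z_2$ in the disc, both near its centre. The function $F(h)=(z_1-z_2)^2$ is bounded and holomorphic on ${\cal D}$. The minimum modulus principle gives $|\Delta|\geq c|z-z_1||z-z_2|$. Also $\Delta_z={\rm tr}({\cal NN}_z)$, and ${\cal N}_z(z_1)$ is bounded by Cauchy's inequality. Hence, at every $\tau$,
\be
|z_1-z_2|\leq C|\Delta_z(z_1)|\leq C|{\cal N}(z_1)|\, .
\label{gap}
\ee

Set $z=z_1$. Then ${\cal N}^2=0$, since ${\cal N}$ acts in the two--dimensional range of $\Pi$ with ${\rm tr}\,{\cal N}={\rm tr}\,{\cal N}^2=0$. As ${\cal N}=\Pi{\cal N}\Pi$, its third row and column are $O(|{\cal N}|/k)$. The diagonal entries of ${\cal N}^2=0$ then give ${\cal N}_{ii}^2=-{\cal N}_{12}{\cal N}_{21}+O(|{\cal N}|^2/k^2)$ for $i=1,2$. For large $j$ it follows that
\be
|{\cal N}|^2\leq CG_+\, ,\qquad G_\pm=|{\cal N}_{21}|^2\pm|{\cal N}_{12}|^2\, .
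\ee

Now let $h\in\Gamma$, with $k|h|$ small. Equations (\ref{der}), (\ref{E}) and (\ref{est}) give
\be
\nu\equiv-\re\Theta\geq\frac{k}{4|h|^2}\, ,\qquad |E|\leq\frac{C}{k|h|^2}\, ,
\ee
with $C$ independent of $j$. Since $\Lambda_{11}-\Lambda_{22}=2\Theta$, the equation for ${\cal N}$ yields, for large $j$,
\be
\partial_\tau G_-=4\nu G_++O(|E|G_+)\geq2\nu G_+\geq2\nu|G_-|\, .
\label{hyp}
\ee
A positive value of $G_-$ thus grows at rate at least $2\nu$ forwards in time, and a negative value does so backwards. As $G_-$ is bounded on $[0,T]$, we get $|G_-|\leq Ce^{-2\nu T/3}$ on $[T/3,2T/3]$. Integrating eq.~(\ref{hyp}) over this interval, we find a time at which $G_+\leq Ce^{-2\nu T/3}$. By eq.~(\ref{gap}), $F=O(e^{-c/|h|^2})$ on $\Gamma$. The vanishing principle gives $F=0$ on ${\cal D}$.

Let $h\to0^+$ at $\tau=0$, with $j$ fixed. The matrix $V$ converges as in Section IV, and $\re\mu\to+\infty$. So ${\cal M}$ tends, uniformly in $z$, to the direct sum of the monodromy matrix ${\cal M}_0$ of eq.~(\ref{schr}) and zero. Then $\Delta\to\frac14({\rm tr}\,{\cal M}_0)^2-1$, whose two zeros in the disc correspond to the edges $-z^2$ of the $j$th gap of $-\partial^2+q$. Since $F=0$, these edges coincide. All sufficiently high gaps are therefore closed.

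\subsection{Summation for finite--gap waves}

Conversely, let $q$ be finite--gap. It then has a Floquet solution $\psi=e^{z\xi}m$ with $m$ holomorphic near $z=\infty$ and equal to $1$ there \cite{nmpz}. This solution satisfies
\be
\psi(\xi+P)=e^{P(z+\beta)}\psi(\xi)\, ,
\label{floq}
\ee
where $\beta(z)$ is odd, holomorphic near infinity and $O(1/z)$. Multiplying $\psi$ by an even function $1+O(z^{-2})$, we can impose eq.~(\ref{wr}). The bound (\ref{mb}) holds for $|\xi|\leq2P$ by compactness. Sections V\,B and V\,C therefore apply with the base points $\theta_0=z\xi$, $|\xi|\leq2P$. By eq.~(\ref{floq}), $e^{P(z+\beta)}W=W$.

We use the freedom in $f$ to keep the period fixed. We require
\be
f=z+({\cal C}\beta)_{\rm odd}\, ,\qquad\mbox{where}\quad
{\cal C}\beta(z)=-\frac{1}{2\pi i}\oint\beta'(\zeta)\log Q(\zeta,z)\,d\zeta\, .
\label{fix}
\ee
The last formula follows from eq.~(\ref{C}) by an integration by parts. It shows that $({\cal C}\beta)_{\rm odd}$ is a holomorphic function of $(h,f)$ with values in ${\cal B}$, which vanishes at $(0,z)$. There its derivative with respect to $f$ has norm at most $2\max_{|\zeta|=R}|\beta'|$, because the divided difference of $g\in{\cal B}$ is bounded by $2\|g\|/R$ when $|\zeta|=R$. We choose $R$ so that this norm is less than one. The implicit function theorem gives a unique holomorphic solution $f(h)$ with $f(0)=z$. It is even in $h$, since $h\to-h$ replaces ${\cal C}\beta(z)$ by $-{\cal C}\beta(-z)$, which has the same odd part.

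For $h$ and $T$ small, $\theta=f\xi+\Theta(f)\tau$ is within $\delta/2$ of $z\xi$ when $|\xi|\leq2P$ and $0\leq\tau\leq T$. So eq.~(\ref{Uw}) defines there a solution of eq.~(\ref{sys}), holomorphic in $\epsilon^2$, with $U=q$ at $\epsilon=\tau=0$.

Put $\beta_-=\beta-{\cal C}\beta$. By eq.~(\ref{fix}), $z+\beta-f=\beta_-+({\cal C}\beta)_{\rm even}$, and hence
\be
W_{\theta+Pf}=e^{P(z+\beta-f)}W_\theta=e^{P\beta_-}W_\theta\, .
\ee
As a function of $p$, the factor $e^{P\beta_-}$ is bounded and holomorphic outside the curve and tends to $1$ at infinity. Uniqueness then gives $M(\xi+P)=e^{P\beta_-}M(\xi)$. Thus $M_1$ changes over one period by a constant independent of $\xi$ and $\tau$, and $U$ and $w$ extend periodically to the line. This completes the proof of Theorem 2.

\section{Final Comments}

The exact solution of Ref.~\cite{kmmp} is the simplest member of an infinite--dimensional family of convergent series. By inverse scattering \cite{march}, every $r\in C_c^\infty(\mathbb R\setminus\{0\})$ with $r(-k)=\overline{r(k)}$ and $|r|<1$, together with any finite set of bound states, defines a Schwartz profile to which Theorem 1(b) applies. For these waves, and for $\epsilon\leq\epsilon_0/2$, stopping the series (\ref{lab}) at $u_{2n}$ leaves an error of at most $2C\epsilon^2(\epsilon/\epsilon_0)^{2n+2}$ for all $x$ and $t$.

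The criterion also settles familiar examples. If $q$ decreases exponentially, then $r$ is real analytic for $k\neq0$, and $K<\infty$ forces $r\equiv0$. The only nonzero summable profiles with exponential decay are therefore the $N$--solitons. In particular, $-\gamma\,{\rm sech}^2\xi$ is summable exactly when $\gamma=N(N+1)$ for an integer $N\geq0$, and a Gaussian never is. Among periodic profiles, the cnoidal waves are summable. The profile $\gamma\cos\xi$ with $\gamma\neq0$ is not, because all the gaps of Mathieu's equation are open \cite{mw}. Integrability of the model and solvability at every order thus do not guarantee convergence.

Our divergence statements concern power series in the sense of eq.~(\ref{ser}), in which the higher times are tied to the laboratory time. They do not affect the asymptotic validity of the expansion, and they do not exclude other methods of summation. We have not determined the largest radius attainable for a given profile, beyond the bound $\rho\leq1/(2K)$. Nor have we addressed the conjecture of Ref.~\cite{kmmp} on solitary waves of other model equations, since our argument relies on the Lax pair of eq.~(\ref{bq}).

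\end{document}
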